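\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title[Symmetry of the duplication--divergence graph]{Symmetry and
connectivity of the duplication--divergence graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the duplication--divergence graph a new vertex copies each edge of a
random old vertex with probability $p$, and receives about $r$ further
random edges. We determine when this graph is connected and when it has
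a nontrivial automorphism. Let $p_c=0.7569\dots$ solve $p=e\log(1/p)$.
For $p<p_c$ the graph is a.s.\ eventually disconnected and symmetric,
however large $r$ is. For $p>p_c$ and $r\ge r_c(p)$, where
$r_c(p)\le 6/5$, it is a.s.\ eventually connected and asymmetric, with
minimal degree $n^{p+e\log p+o(1)}$. For $p>p_c$ and $r<r_c(p)$ both
behaviors have positive probability. In the symmetric case the logarithm
of the number of automorphisms is $n^{\alpha+o(1)}$; we identify
$\alpha$, in closed form if $r\ge 6/5$.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Since the work of Barab\'asi and Albert \cite[1999]{ba}, growing random
graphs have mainly been used to explain the degree sequences of real
networks. For protein networks the natural growth rule is duplication
followed by divergence: a gene is copied, then the copy loses some of
the interactions of the original and acquires a few new ones. The
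standard model of this process is due to Sol\'e, Pastor-Satorras, Smith
and Kepler \cite[2002]{sole}; see also \cite{kim,pastor}. Its parameters
are the probability $p$ of keeping an edge and the mean number $r$ of
new edges. The case $r=0$ was studied by Chung, Lu, Dewey and Galas
\cite[2003]{chung}.

Much is now known about the degrees in such models. Hermann and
Pfaffelhuber \cite[2016]{hp} proved that for $r=0$ the proportion of
isolated vertices tends to $1$ exactly when $pe^p\le 1$, and Jordan
\cite[2018]{jordan} described the remaining vertices for $p<1/e$.
Barbour and Lo \cite[2022]{bl} analysed the expected degree
distribution, also with new edges. Frieze, Turowski and Szpankowski
\cite[2023]{fts} found the order of the maximal and the average degree.
For a variant in which the copy may be joined to the original, Dey,
Maitra, Manthripragada and Terlov \cite[2026]{dey} obtained the limiting
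degree distribution and the local limit below a critical value of $p$.

The case for duplication does not rest on the degrees alone, however.
Backhausz and M\'ori \cite[2013]{bm} stress that biological networks
contain groups of vertices with nearly the same neighborhood. They
construct a model with perfect copying and erasure of edges, whose graph
is essentially a union of cliques. It is natural to ask how much of this
redundancy survives when copying is imperfect.

Two vertices with the same neighborhood can be interchanged, so the
automorphism group is a global measure of redundancy. Real networks have
large automorphism groups \cite{mac}. In contrast, the uniform random
graph is asymmetric with high probability, as shown by Erd\H os and
R\'enyi \cite[1963]{er}, and so is the preferential attachment graph
with at least three edges per step, as shown by {\L}uczak, Magner and
Szpankowski \cite[2019]{lms}. For this reason Sreedharan, Turowski and
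Szpankowski \cite[2021]{sts} used the simulated number of automorphisms
when fitting the duplication--divergence model to data. Perfect copying
without new edges was treated rigorously by Turowski, Magner and
Szpankowski \cite[2020]{tms}. For the general model, understanding
symmetry is one of the stated aims of \cite{ts}, but the problem has
remained open. As far as we know, no parameters $0<p<1$, $r>0$ were known
for which the graph is asymmetric, or even connected.

In this paper we decide both questions, in the almost sure sense, for all
parameters off the single line $p=p_c$. There are three phases, and in
one of them the outcome is random. We also find the growth exponent of
the automorphism group and that of the minimal degree. The threshold
$p_c$ is different from those that govern the degree distribution,
because it is decided by a few exceptional lines of descent.

Our proofs use several known ideas. The Markov chain that describes
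expected degree counts comes from \cite{jordan,bl}, and our test
functions are mixtures of the generating functions used in \cite{hp}.
The alternative between local survival and escape is familiar for
branching Markov chains \cite{gm}. Identifying a vertex from the degrees
of its neighbors goes back to work on graph isomorphism \cite{bes,cp}.
The difficulty here is that neither the degrees nor the edges are
independent. We obtain approximate independence by restarting from
isolated vertices, and exact conditional independence by resampling the
edges between childless vertices.

\section{Definition of the model and main results}

Let $0<p<1$ and $r>0$. We start from an arbitrary simple graph $G_{n_0}$
on $[n_0]=\{1,\dots,n_0\}$, where $n_0>r$. Given $G_n$, vertex $n+1$
chooses its \emph{parent} $\pi(n+1)$ uniformly from $[n]$. It is joined
to each neighbor of the parent with probability $p$, and to each other
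vertex of $[n]$ with probability $r/n$, all independently. The result is
$G_{n+1}$. We write $d_n(v)$ for the degree of $v$ in $G_n$, $\delta_n$
for the minimal degree, and $I_n$ for the number of isolated vertices.

A graph is \emph{symmetric} if it has a nontrivial automorphism, and
\emph{asymmetric} otherwise. Consider the events
\begin{align*}
\cR&=\{G_n\text{ is connected and asymmetric for all large }n\},\\
\cS&=\{G_n\text{ is disconnected and symmetric for all large }n\}.
\end{align*}
Put $L=\log(1/p)$. Let $p_*=0.5671\dots$ be the solution of $p=L$, and
$p_c=0.7569\dots$ the solution of $p=eL$.

\begin{theorem}\label{phases}
For every $p>p_c$ there is a number $r_c(p)\in[p_*,6/5]$ such that the
following holds for every initial graph.

$(a)$ If $p<p_c$, then $P(\cS)=1$.

$(b)$ If $p>p_c$ and $r<r_c(p)$, then $0<P(\cR)<1$ and
$P(\cR)+P(\cS)=1$.

$(c)$ If $p>p_c$ and $r\ge r_c(p)$, then $P(\cR)=1$.
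\end{theorem}

To measure the amount of symmetry we need an exponent. Let $(X_t)$ be
the continuous time Markov chain on $\{0,1,2,\dots\}$ that jumps from $k$
to $k+1$ at rate $pk+r$, and from $k$ to $\Bin(k,p)+\Poi(r)$ at rate $1$.
(Terms of such sums are always independent.) Jumps of the second kind are
called catastrophes. By supermultiplicativity we can define
\begin{equation}\label{alpha}
\alpha=1+\lim_{t\to\infty}\frac{\log P_0(X_t=0)}{t}
=1+\sup_{t>0}\frac{\log P_0(X_t=0)}{t}.
\end{equation}
Two vertices are \emph{twins} if they have the same neighbors. Let
$T_n(k)$ be the maximal number of disjoint pairs of twins of degree $k$
in $G_n$.

\begin{theorem}\label{size}
Let $p\ne p_c$.

$(a)$ Almost surely on $\cS$, each of the following is
$n^{\alpha+o(1)}$: $\log|\Aut(G_n)|$, the number of vertices moved by
some automorphism, $I_n$, and $T_n(k)$ for every fixed $k\ge0$.

$(b)$ Almost surely on $\cR$ we have $\delta_n=n^{p+e\log p+o(1)}$.
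\end{theorem}

In particular, discarding the isolated vertices does not remove the
symmetry. Part $(b)$ explains the value of $p_c$: a vertex of generation
$h$ has degree about $n^pp^h$, and the largest generation is about
$e\log n$. The next theorem describes $\alpha$ and defines $r_c(p)$.

\begin{theorem}\label{exponent}
Let $\gamma=\max\{1,p/L\}$.

$(a)$ We have $\alpha\ge\gamma(1-\log\gamma)$; thus $\alpha>0$ for
$p<p_c$. Moreover, $\alpha=1$ if and only if $p\le p_*$.

$(b)$ If $p\le p_c$ and $r\ge 6/5$, then $\alpha=\gamma(1-\log\gamma)$.

$(c)$ If $p>p_c$, then there is $r_c(p)\in[p_*,6/5]$ such that
$\alpha>0$ if and only if $r<r_c(p)$.
\end{theorem}

All upper bounds on symmetry come from the following result, which holds
for all parameters. The \emph{profile} of a vertex is the multiset of
the degrees of its neighbors.

\begin{theorem}\label{rigid}
Let $\eps>0$. Almost surely, for all large $n$, no vertex of degree at
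least $n^\eps$ has the same profile in $G_n$ as another vertex. In
particular, all such vertices are fixed by every automorphism.
\end{theorem}

Thus on $\cR$ sorting the profiles gives a canonical labelling of $G_n$.
Finally, the same threshold appears in the model without new edges.

\begin{theorem}\label{pure}
Let $r=0$, and let $G_{n_0}$ be connected, $n_0\ge2$. If $p<p_c$, then
$P(\cS)=1$. If $p>p_c$, then $0<P(\cR)<1$ and $P(\cR)+P(\cS)=1$.
\end{theorem}

We do not determine the phase on the line $p=p_c$, and we have no closed
formula for $r_c(p)$.

\section{Proofs}

\subsection*{Preliminaries.}
Besides the Chernoff bound, L\'evy's $0$--$1$ law and the conditional
Borel--Cantelli lemma, we use two known results.

\begin{lemma}\label{known}
$(a)$ \textup{(Pittel \cite{pittel})} Grow a tree by attaching each new
vertex to a uniformly chosen old one. Its height, divided by $\log n$,
tends to $e$ almost surely.

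$(b)$ \textup{(Robbins and Siegmund \cite{rs})} Let $(Y_n)$ and
$(\eta_n)$ be nonnegative adapted processes with
$E(Y_{n+1}\mid\cF_n)\le Y_n+\eta_n$. Then $Y_n$ has a finite limit almost
surely on $\{\sum_n\eta_n<\infty\}$.
\end{lemma}

From now on $\cF_n$ is the $\sigma$-field generated by the process up to
time $n$, and $\cT$ is the one generated by all parents. The letters $c$
and $C$ denote positive constants that do not depend on the times $m$ and
$n$. We will show that, up to null sets, $\cR$ coincides with
\[
\cD=\{\delta_n\to\infty\}.
\]

For $m\ge n_0$ let $a_m(v)$ be the first member of the sequence
$v,\pi(v),\pi(\pi(v)),\dots$ that is at most $m$, and let $h_m(v)$ be the
number of steps needed to reach it. The \emph{predecessor} of a pair
$\{x,w\}$, where $x<w$ and $w>n_0$, is $\{x,\pi(w)\}$; there is none if
$x=\pi(w)$. Given $\cT$, we may decide which pairs are edges in any order
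in which predecessors come first. Given the earlier decisions, $\{x,w\}$
is an edge with probability $p$ if its predecessor is an edge, and with
probability $r/(w-1)$ otherwise. An edge of the latter kind is called a
\emph{mutation}. Note that, as long as $\max\{x,y\}>m$, passing from
$\{x,y\}$ to its predecessor decreases $h_m(x)+h_m(y)$ by one.

For a bounded function $f$ put $Y_n(f)=\sum_{v\le n}f(d_n(v))$. By the
definition of the model,
\begin{equation}\label{drift}
E\bigl(Y_{n+1}(f)\bigm|\cF_n\bigr)=Y_n(f)+\frac1n\,Y_n(A_nf),
\end{equation}
where, for $0\le k<n$,
\begin{multline*}
A_nf(k)=\Bigl(pk+r\Bigl(1-\frac kn\Bigr)\Bigr)\bigl(f(k+1)-f(k)\bigr)\\
+Ef\bigl(\Bin(k,p)+\Bin(n-k,r/n)\bigr).
\end{multline*}
For fixed $k$ this tends to
\[
Af(k)=(pk+r)\bigl(f(k+1)-f(k)\bigr)+Ef\bigl(\Bin(k,p)+\Poi(r)\bigr),
\]
and $A-\mathrm{Id}$ is the generator of $(X_t)$. The off-diagonal entries
of $A$ are nonnegative, hence
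\begin{equation}\label{minimum}
\varphi\le f\ \text{ and }\ \varphi(k)=f(k)\quad\Longrightarrow\quad
A\varphi(k)\le Af(k),
\end{equation}
and the same is true for $A_n$.

For $\theta>0$ define
\[
\psi(\theta)=p^{-\theta}-p\theta,\qquad
g_\theta(k)=\int_0^1x^{\theta-1}(1-x)^k\,dx .
\]
The function $g_\theta$ is decreasing, and
$g_\theta(k)\sim\Gamma(\theta)k^{-\theta}$. The function $\psi$ is
convex, $\psi(0)=1$, and $\inf_{\theta>0}\psi(\theta)=\gamma(1-\log\gamma)$.
The operator $A$ maps $(1-x)^k$ to $-(pk+r)x(1-x)^k+e^{-rx}(1-px)^k$. An
integration by parts and a change of variable give
\begin{equation}\label{Ag}
\begin{gathered}
Ag_\theta(k)=\int_0^1x^{\theta-1}(1-x)^k\,b(x)\,dx,\\
b(x)=-p\theta+(p+p\theta-r)x+p^{-\theta}e^{-rx/p}\,\mathbf 1_{\{x<p\}}.
\end{gathered}
\end{equation}
Therefore $Ag_\theta(k)/g_\theta(k)\to b(0)=\psi(\theta)$ as
$k\to\infty$, also when $r=0$. Since $g_\theta$ is decreasing, both
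$Ag_\theta$ and $A_ng_\theta$ are bounded above by the value of
$Ag_\theta$ for $r=0$. So for every $\lambda>\psi(\theta)$ there is a $K$,
independent of $n$, such that
\begin{equation}\label{far}
Ag_\theta(k)\le\lambda g_\theta(k)\quad\text{and}\quad
A_ng_\theta(k)\le\lambda g_\theta(k)\qquad(k\ge K).
\end{equation}
Finally, $\Bin(n-k,r/n)$ and $\Poi(r)$ are at total variation distance at
most $(r^2+rk)/n$, and $Eg_\theta(\Bin(k,p))\le p^{-\theta}g_\theta(k)$.
Consequently,
\begin{equation}\label{error}
0\le f\le g_\theta\quad\Longrightarrow\quad
|A_nf(k)-Af(k)|\le C\,\frac{k+1}{n}\,g_\theta(k).
\end{equation}

\subsection*{The exponent $\alpha$.}
We may think of $X_t$ as a number of particles. They give birth at rate
$p$ and immigrate at rate $r$. At a catastrophe each of them survives
with probability $p$, and $\Poi(r)$ immigrants arrive. This shows that
$X$ does not explode, and that $P_k(X_t=0)$ is nonincreasing in $k$ and
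in $r$, and continuous in $r$.

\begin{lemma}\label{super}
$(a)$ If $Af\le\lambda f$ for a bounded positive $f$, then
$\alpha\le\lambda$.

$(b)$ There is a bounded positive $f$ with $Af\le\alpha f$.
\end{lemma}

\textbf{Proof.} $(a)$ The process $e^{(1-\lambda)t}f(X_t)$ is a
supermartingale, hence $P_0(X_t=0)\le e^{(\lambda-1)t}$.

$(b)$ For $\lambda>\alpha$ the function
$f_\lambda(k)=\int_0^\infty e^{(1-\lambda)t}P_k(X_t=0)\,dt$ is finite and
nonincreasing. By the backward equation,
$Af_\lambda=\lambda f_\lambda-\mathbf 1_{\{0\}}$. Let $f$ be a pointwise
subsequential limit of $f_\lambda/f_\lambda(0)$ as
$\lambda\downarrow\alpha$. Then $0\le f\le f(0)=1$, and $Af\le\alpha f$ by
dominated convergence. If $f(k)=0$, then
$Af(k)\ge(1-p)^ke^{-r}>\alpha f(k)$, which is impossible. \qed

\medskip
\textbf{Proof of Theorem \ref{exponent}.}
$(a)$ Let $\gamma'>\gamma$ and $T>0$, and start $X$ from $0$. Given the
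times of the catastrophes, the conditional mean $\mu$ of $X$ satisfies
$\mu'=p\mu+r$ between them, and jumps to $p\mu+r$ at each of them. Over an
interval of length $T$ with at least $\gamma'T$ catastrophes it moves from
$x$ to at most
\[
e^{(p-\gamma'L)T}x+e^{pT}\Bigl(rT+\frac{r}{1-p}\Bigr).
\]
The coefficient of $x$ is less than $1$. Hence there is a $K$, independent
of $i$, such that $\mu(iT)\le K$ whenever each of the first $i$ intervals
of length $T$ contains at least $\gamma'T$ catastrophes. By Markov's
inequality,
\[
P_0(X_{iT}\le 2K)\ge\tfrac12\,P\bigl(\Poi(T)\ge\gamma'T\bigr)^i.
\]
From every state not exceeding $2K$ the chain is at $0$ one time unit
later with probability at least $c$. Thus
$\alpha\ge1+T^{-1}\log P(\Poi(T)\ge\gamma'T)$. As $T\to\infty$, the
right-hand side tends to $\gamma'(1-\log\gamma')$. Now let
$\gamma'\downarrow\gamma$.

It follows that $\alpha=1$ for $p\le p_*$. If $p>p_*$, choose $\theta$ and
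$\lambda$ with $\psi(\theta)<\lambda<1$, take $K$ from \eqref{far}, and
put $f=\min\{1,g_\theta/g_\theta(K)\}$. For $k\ge K$ we have
$Af(k)\le\lambda f(k)$ by \eqref{minimum}. For the finitely many $k<K$ we
have $Af(k)\le Ef(\Bin(k,p)+\Poi(r))<1=f(k)$. So $\alpha<1$ by Lemma
\ref{super}.

$(b)$ We may assume that $p>p_*$. The function $b$ in \eqref{Ag} is convex
on $[0,p)$, jumps down at $p$, and is linear on $[p,1]$. Hence
\[
\sup b=\max\{b(0),\,b(p-),\,b(1)\},\qquad b(1)=p-r<0 .
\]
Take $\theta=L^{-1}\log\gamma$. Then $b(0)=\gamma(1-\log\gamma)\ge0$. Since
$1<\gamma\le e$, $p<0.76$ and $r\ge1.2$,
\begin{align*}
b(p-)-b(0)&=p(p+\gamma\log\gamma-r)-\gamma(1-e^{-r})\\
&\le0.76(\gamma-0.44)-0.69\gamma<0.
\end{align*}
Thus $Ag_\theta\le b(0)g_\theta$, and Lemma \ref{super} applies.

$(c)$ By \eqref{alpha}, $\alpha$ is a nonincreasing and lower
semicontinuous function of $r$. The chain leaves $0$ at rate $r+1-e^{-r}$,
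so $\alpha\ge e^{-r}-r$, which is positive for $r<p_*$. It remains to show
that $\alpha\le0$ for $r=6/5$. Take $\theta=1/L$. Then $b(0)=e-p/L<0$ and
$b(1)<0$. Since $L\le(1-p)/p$ and $p>3/4$,
\[
b(p-)=-\frac{p(1-p)}{L}+p^2-rp+e^{1-r}\le e^{-0.2}-0.9<0 .
\]
Hence $Ag_\theta\le0$, and $\alpha\le0$. \qed

\subsection*{Upper bounds for the number of vertices of small degree.}

\begin{lemma}\label{few}
If $\theta>0$ and $\lambda>\max\{\alpha,\psi(\theta)\}$, then
$Y_n(g_\theta)=O(n^\lambda)$ almost surely.
\end{lemma}

\textbf{Proof.} Choose $0<\theta'<\theta$ and $\lambda'<\lambda$ with
$\lambda'>\max\{\alpha,\psi(\theta),\psi(\theta')\}$. Let $K$ be such that
\eqref{far} holds with $\lambda'$ for both $\theta$ and $\theta'$. Take $f$
from Lemma \ref{super}$(b)$, and put $f_1=f+\eta g_{\theta'}$. The
inequality $Af_1(k)\le\lambda'f_1(k)$ holds for $k\ge K$. If $\eta>0$ is
small, it holds for $k<K$ as well, because $\lambda'>\alpha$.

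Let $\varphi=\min\{f_1,Cg_\theta\}$, with $C$ so large that
$\varphi(k)=f_1(k)$ for $k<K$. By \eqref{minimum},
$A\varphi\le\lambda'\varphi$ everywhere. Since $g_\theta=o(g_{\theta'})$,
there is $K'\ge K$ such that $\varphi(k)=Cg_\theta(k)$ for $k\ge K'$. For
these $k$ we have $A_n\varphi(k)\le\lambda\varphi(k)$ by \eqref{minimum}
and \eqref{far}. For $k<K'$ the same is true when $n$ is large, because
$A_n\varphi(k)\to A\varphi(k)$. By \eqref{drift}, for a large $m$ the
process $Y_n(\varphi)\prod_{j=m}^{n-1}(1+\lambda/j)^{-1}$, $n\ge m$, is a
nonnegative supermartingale. It is a.s.\ bounded, and
$\varphi\ge cg_\theta$. \qed

\begin{lemma}\label{escape}
Let $p>p_c$. Then $P(\cD)>0$, and almost surely on $\cD$
\[
\liminf_{n\to\infty}\frac{\log\delta_n}{\log n}\ge p-eL .
\]
\end{lemma}

\textbf{Proof.} Take $\theta=1/L>1$, so that
$\psi(\theta)=-(p-eL)\theta<0$. Let $\psi(\theta)<\lambda<0$, and take $K$
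from \eqref{far}. For $m>|\lambda|$ let $\tau_m$ be the first $n\ge m$ with
$\delta_n<K$. Stopped at $\tau_m$, the process
$Y_n(g_\theta)\prod_{j=m}^{n-1}(1+\lambda/j)^{-1}$ is a nonnegative
supermartingale. Hence, a.s.\ on $\{\tau_m=\infty\}$, we have
$g_\theta(\delta_n)=O(n^\lambda)$, that is,
$\liminf n^{\lambda/\theta}\delta_n>0$. On $\cD$ some $\tau_m$ is infinite,
and the inequality follows by letting $\lambda\downarrow\psi(\theta)$.

The same supermartingale gives
$P(\tau_m<\infty\mid\cF_m)\le Y_m(g_\theta)/g_\theta(K)$. With positive
probability each of the vertices $n_0+1,\dots,m$ is joined to all earlier
ones. Then $Y_m(g_\theta)\le m\,g_\theta(m-n_0)$, which tends to $0$ as
$m\to\infty$. So $P(\tau_m=\infty)>0$ for a large $m$, and we have just
seen that $\cD$ holds a.s.\ on this event. \qed

\subsection*{Vertices of late generations.}

\begin{lemma}\label{deep}
$(a)$ If $p<p_c$, then $P(\cD)=0$.

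$(b)$ If $p>p_c$, then $\delta_n\le n^{p-eL+o(1)}$ almost surely.
\end{lemma}

\textbf{Proof.} Let $H_n=\max_{v\le n}h_{n_0}(v)$. This differs by at most
$n_0$ from the height in Lemma \ref{known}$(a)$, so $H_n\sim e\log n$
almost surely. Note that
\begin{equation}\label{generation}
h_m(v)\ge h_{n_0}(v)-H_m .
\end{equation}

Put $W(m,n)=\sum_{x\le n}p^{h_m(x)}$, and for $n\ge m$ let
$c_{m,n}=\prod_{i=m}^{n-1}(1+p/i)$, which is of order $(n/m)^p$. Then
$W(m,n)/c_{m,n}$, $n\ge m$, is a nonnegative martingale started from $m$.
Its increment from $n$ to $n+1$ has second moment at most
\[
\frac{EW(m,n)}{n\,c_{m,n}^2}=\frac{m}{n\,c_{m,n}},
\]
and the sum of these bounds is $O(m)$. By Doob's inequality the martingale
ever exceeds $2m$ with probability $O(1/m)$. Let $m_j=2^jn_0$. By the
Borel--Cantelli lemma there is an a.s.\ finite, $\cT$-measurable $W$ such
that $W(m_j,n)\le Wm_j(n/m_j)^p$ for all $j$ and $n$. (For $n<m_j$ this is
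trivial.)

Let $x\ne v$ be vertices of $G_n$. If $\{x,v\}$ is an edge, then for some
$i\ge0$ its $i$th predecessor is a mutation or an edge of $G_{n_0}$, and
the $i$ pairs between have all been inherited. If the larger element of
the $i$th predecessor lies in $(m_{j-1},m_j]$, then this event has
conditional probability at most $2rp^i/m_j$ given $\cT$, and
$i\ge h_{m_j}(x)+h_{m_j}(v)$. If the $i$th predecessor lies in $[n_0]$,
the probability is at most $p^i$, and $i=h_{m_0}(x)+h_{m_0}(v)$. Summing
over $i$ and $x$ we get
\begin{equation}\label{meandeg}
\begin{split}
E\bigl(d_n(v)\bigm|\cT\bigr)
&\le C\sum_{j:\,m_j<2n}\frac{W(m_j,n)}{m_j}\,p^{h_{m_j}(v)}\\
&\le CW\sum_{j:\,m_j<2n}\Bigl(\frac{n}{m_j}\Bigr)^{p}p^{h_{m_j}(v)} .
\end{split}
\end{equation}

$(a)$ Choose $0<\kappa<e$ with $p<\kappa L$. Since
$H_n-\kappa\log n\to\infty$, there are infinitely many $n$ such that
$H_n-\kappa\log n\ge H_m-\kappa\log m$ for all $m\le n$. These times are
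$\cT$-measurable. At such a time take $v\le n$ with $h_{n_0}(v)=H_n$. By
\eqref{generation}, $h_m(v)\ge\kappa\log(n/m)$ for every $m$. Thus
\eqref{meandeg} is at most
$CW\sum_{j:\,m_j<2n}(n/m_j)^{p-\kappa L}$, which is bounded in $n$. By
the conditional Fatou lemma, $\liminf\delta_n<\infty$ almost surely.

$(b)$ For $n=2^i$ take $v\le n/2$ with $h_{n_0}(v)=H_{n/2}$. By
\eqref{generation}, $h_m(v)\ge e\log(n/m)-o(\log n)$ uniformly in $m<2n$.
So \eqref{meandeg} is at most $n^{p-eL+o(1)}$. Apply Markov's inequality
and the Borel--Cantelli lemma, conditionally on $\cT$, along these values
of $n$. We get $d_n(v)\le n^{p-eL+o(1)}$ almost surely. Finally,
$\delta_l\le d_n(v)$ for $n/2\le l\le n$. \qed

\subsection*{Families of isolated vertices.}
Fix a time $m$. For $v\le m\le n$ the \emph{family} of $v$ is
$C_n(v)=\{x\le n:a_m(x)=v\}$. Its size evolves as a P\'olya urn, so
\begin{equation}\label{polya}
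E\prod_{i=0}^{j-1}\bigl(|C_n(v)|+i\bigr)
=j!\prod_{l=m}^{n-1}\Bigl(1+\frac jl\Bigr)\qquad(j\ge1).
\end{equation}
In particular, all its moments are bounded as long as $n/m$ is bounded.

Let $\Gamma_n(v)$ consist of $C_n(v)$, the edges of $G_n$ meeting
$C_n(v)$, and their endpoints. The members of $C_n(v)$ are marked. Let
$s_n(v)$ be $|C_n(v)|$ plus the number of these edges; it is
nondecreasing in $n$.

Considered up to isomorphism, $(\Gamma_n(v))_{n\ge m}$ is a Markov chain
with respect to $(\cF_n)$. Indeed, if the next parent is in the family,
then all its neighbors are recorded in $\Gamma_n(v)$, and the vertices
outside $\Gamma_n(v)$ play identical roles. If it is not in the family,
then only its edges to the family matter, and these are recorded too.
Counting the new member, the copied edges and the mutations, we have
\begin{equation}\label{sgrowth}
E\bigl(s_{n+1}(v)-s_n(v)\bigm|\cF_n\bigr)\le\frac{2+2r}{n}\,s_n(v).
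\end{equation}
This also bounds the probability that $\Gamma_n(v)$ changes.

\begin{lemma}\label{local}
Fix integers $M\ge2$ and $B$, and let $m$ be large.

$(a)$ Prescribe at most $B$ consecutive changes of $\Gamma(v)$, along
which $s(v)\le B$, and each of which has probability at least $c/n$ at
time $n$, for $m\le n\le 2m$. With conditional probability at least
$c'>0$ given $\cF_m$, these changes occur by time $2m$, and no other
change occurs by time $Mm$.

$(b)$ Let $J$ be the set of isolated vertices of $G_m$. For $v\in J$ let
$\xi_v\in[0,B]$ be a function of the chain
$(\Gamma_n(v))_{m\le n\le Mm}$ that vanishes if $s_{Mm}(v)>B$. Then
$\Var\bigl(\sum_{v\in J}\xi_v\bigm|\cF_m\bigr)\le CI_m$.
\end{lemma}

\textbf{Proof.} $(a)$ If there are $l$ changes, then by \eqref{sgrowth} the
probability is at least $\binom ml(c/2m)^l(1-C/m)^{Mm}$.

$(b)$ Let $u\ne v$ be in $J$. Send each of the two chains to an absorbing
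state when its size $s$ exceeds $B$. If one of them has been absorbed,
then the next step of the pair is that of two independent chains.

Suppose that neither has been absorbed at time $n$, and that
$\Gamma_n(u)$ and $\Gamma_n(v)$ have no common vertex. The next parent
lies in $\Gamma_n(u)$ with probability $O(1/n)$. In that case
$\Gamma(v)$ can change, or meet $\Gamma(u)$, only by a mutation from the
new vertex to a vertex of $\Gamma_n(v)$, and this has probability
$O(1/n)$. The same holds with $u$ and $v$ interchanged. If the parent
lies in neither graph, then two mutations are needed. Thus with
probability $1-O(n^{-2})$ the graphs stay disjoint and at most one of
them changes. Two independent chains also change simultaneously with
probability $O(n^{-2})$, and the marginal transition laws are the same.
So the joint transition law is within $O(n^{-2})$ of the product law in
total variation.

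Coupling step by step, we see that the two chains agree with two
independent ones up to time $Mm$, except with probability $O(1/m)$.
Hence the conditional covariance of $\xi_u$ and $\xi_v$ is $O(1/m)$. The
variance of the sum is $O(I_m+I_m^2/m)=O(I_m)$. \qed

\medskip
If $d_n(v)\le K$, then $v$ gets an isolated child in the next step with
probability at least $(1-p)^K(1-r/n)^n/n$. By part $(a)$, for all $K$ and
$N$ there is $c>0$ such that, for large $m$ and on $\{\delta_m\le K\}$,
\begin{equation}\label{seed}
P\bigl(N\text{ vertices of }(m,2m]\text{ are isolated in }G_{2m}
\bigm|\cF_m\bigr)\ge c .
\end{equation}

\begin{lemma}\label{many}
Let $\alpha>0$. Then $P(\cD^c)>0$, and almost surely on $\cD^c$ we have
$T_n(k)\ge n^{\alpha-o(1)}$ for every $k\ge0$.
\end{lemma}

\textbf{Proof.} Fix $0<\lambda<\alpha$. By \eqref{alpha} there is an
integer $M\ge2$ with $MP_0(X_{\log M}=0)>4M^\lambda$. Let $v$ be isolated
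in $G_m$. The identity \eqref{drift} remains valid if the sums are
restricted to the family of $v$. So the vector of the expected numbers of
members with degree $0,1,\dots$ is multiplied at time $n$ by the
nonnegative matrix $\mathrm{Id}+A_n/n$. Keep only the degrees up to $K$,
and let $m\to\infty$. The lower limit of the expected number of isolated
members at time $Mm$ is then seen to be at least
\[
M\,P_0\Bigl(X_{\log M}=0,\ \max_{t\le\log M}X_t\le K\Bigr).
\]
This exceeds $3M^\lambda$ if $K$ is large.

Let $\xi_v$ be the number of these members if $s_{Mm}(v)\le B$, and $0$
otherwise. By \eqref{sgrowth}, $P(s_{Mm}(v)>B\mid\cF_m)\le C/B$. By
\eqref{polya} and the Cauchy--Schwarz inequality we can therefore fix $B$
so that $E(\xi_v\mid\cF_m)\ge2M^\lambda$ for all large $m$. Lemma
\ref{local}$(b)$ and Chebyshev's inequality give
\[
P\bigl(I_{Mm}<M^\lambda I_m\bigm|\cF_m\bigr)\le C/I_m .
\]
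Choose $N$ with $\sum_{j\ge0}C/(NM^{\lambda j})\le1/2$. If $m$ is large
and $I_m\ge N$, then the event
\[
\mathcal E_m=\{I_{M^jm}\ge M^{\lambda j}\text{ for all }j\ge0\}
\]
has conditional probability at least $1/2$. Let
$\mathcal E=\bigcup_m\mathcal E_m$. By \eqref{seed}, for each $K$ we have
$P(\mathcal E\mid\cF_m)\ge c/2$ on $\{\delta_m\le K\}$ when $m$ is large.
By L\'evy's $0$--$1$ law, $\mathcal E$ holds almost surely on $\cD^c$.
Moreover, $P(\delta_m=0)>0$ for every $m>n_0$, so $P(\mathcal E)>0$, and
$\mathcal E\subset\cD^c$.

Now fix $k$. For an isolated vertex $v$ of $G_m$ prescribe two changes.
First, $v$ gets a child $w$ with exactly $k$ neighbors, none of them $v$.
Then $w$ gets a child with the same neighbors as $w$. Each has probability
at least $c/n$. Let $\xi_v$ be the indicator that both occur by time $2m$
and no other change occurs by time $2Mm$. If $\xi_v=1$, the family of $v$
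contains twins of degree $k$ throughout $[2m,2Mm]$. Different families are
disjoint, so Lemma \ref{local}, with $2M$ in place of $M$, yields
\[
P\Bigl(\min_{2m\le n\le2Mm}T_n(k)<cI_m\Bigm|\cF_m\Bigr)\le C/I_m .
\]
Apply this at the times $M^jm$, and use the Borel--Cantelli lemma. We get
$\liminf n^{-\lambda}T_n(k)>0$ almost surely on $\mathcal E_m$. Finally,
let $\lambda\uparrow\alpha$. \qed

\begin{remark}
The twins need not lie in small components. Given $U\subset[m]$ with
$|U|\ge\eta m$, we may record in $\Gamma(v)$ which vertices belong to $U$,
and require that the $k\ge1$ neighbors of $w$ lie in $U$. The proof is
unchanged. Let $U$ be a largest component of $G_m$. It follows that if the
largest component has linear size at all large times, then
$n^{\alpha-o(1)}$ of the twins lie in a component of linear size.
\end{remark}

The next lemma includes the critical value $r=r_c(p)$.

\begin{lemma}\label{extinct}
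If $p>p_c$ and $\alpha\le0$, then $P(\cD)=1$.
\end{lemma}

\textbf{Proof.} Let $\theta=1/L$, so that $\theta>1$ and
$\psi(\theta)<0$. Take $K$ from \eqref{far} with $\lambda=0$, and $f$ from
Lemma \ref{super}$(b)$. Put $\varphi=\min\{f,Cg_\theta\}$, with $C$ so
large that $\varphi(k)=f(k)$ for $k<K$. Then $\varphi>0$, and
$A\varphi\le0$ by \eqref{minimum}. Since
$(k+1)g_\theta(k)\le Cg_{\theta-1}(k)$, \eqref{drift} and \eqref{error}
give
\[
E\bigl(Y_{n+1}(\varphi)\bigm|\cF_n\bigr)\le
Y_n(\varphi)+Cn^{-2}\,Y_n(g_{\theta-1}).
\]
By convexity $\psi(\theta-1)<1$. Hence Lemma \ref{few} shows that
$Y_n(g_{\theta-1})=O(n^\lambda)$ for some $\lambda<1$. By Lemma
\ref{known}$(b)$, $Y_n(\varphi)$ has a finite limit almost surely.

On the other hand, by \eqref{seed} and L\'evy's $0$--$1$ law, almost
surely on $\cD^c$ infinitely many vertices are born isolated. Each such
birth increases $Y_n(\varphi)$ by exactly $\varphi(0)>0$. Therefore
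$P(\cD^c)=0$. \qed

\subsection*{Vertices of large degree.}
We call an event \emph{very likely} if its complement has probability
$O(n^{-a})$ for every $a$. All such bounds below are uniform in the
vertices involved, so they hold simultaneously for all choices of these
vertices.

Fix $0<\eps<1$, and let $m=\lfloor n/2\rfloor$, with $n$ so large that
$r/m\le p$. Write $v'=a_m(v)$, and call $v,\pi(v),\dots,v'$ the
\emph{line} of $v$. Let $Z$ be the set of vertices in $(m,n]$ that have no
child in $G_n$.

\begin{lemma}\label{private}
It is very likely that $|Z|\ge n/5$ and that the following holds. Let
$d_n(u)\ge n^\eps$, and let $F$ be a set of at most two vertices, none of
them on the line of $u$. Then at least $n^{\eps/2}$ vertices $x\in Z$ are
adjacent to $u$, are adjacent to no vertex of $F$, and satisfy $x'\ne w'$
for all $w\in F\cup\{u\}$.
\end{lemma}

\textbf{Proof.} Let $D=\max_{v\le n}h_m(v)$. Counting lines of descent in
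$(m,n]$ we get
\[
P(D\ge l)\le\binom{n-m}{l}m^{-(l-1)}\le\frac{m\,2^l}{l!}.
\]
So it is very likely that $D\le\eps(10L)^{-1}\log n$, and thus
$p^D\ge n^{-\eps/10}$. By \eqref{polya} it is very likely that all families
have at most $n^{\eps/10}$ members. The number of mutations created after
time $m$ at a given vertex is stochastically dominated by $\Bin(n,r/m)$,
so it is very likely at most $n^{\eps/10}$.

Trace an edge $\{x,u\}$ back through its predecessors, until we reach an
edge of $G_m$ at $u'$, or a later mutation at a vertex of the line of $u$.
The other endpoint of that edge is in the same family as $x$. Therefore,
very likely,
\[
d_n(u)\le n^{\eps/10}\bigl(d_m(u')+(D+1)n^{\eps/10}\bigr).
\]
In particular, $d_n(u)\ge n^\eps$ implies $d_m(u')\ge n^{4\eps/5}$.

The events $\{\pi(w)>m\}$, $m<w\le n$, are independent and have
probability at most $1/2$. Very likely at most $0.3n$ of them occur, and
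then $|Z|\ge n/5$. Next, let $N$ be the neighborhood in $G_m$ of a vertex
of degree at least $n^{4\eps/5}$. It is independent of the later parents.
Reveal $\pi(w)$ in the order $w=n,n-1,\dots,m+1$. We know whether $w\in Z$
before $\pi(w)$ is revealed. Suppose that $w\in Z$, and that fewer than
half of the elements of $N$ have been found to have a child in $Z$. Then
$\pi(w)$ is a new such element with probability at least $|N|/(2n)$. By
comparison with $\Bin(\lfloor n/5\rfloor,|N|/(2n))$, it is very likely that
at least $|N|/20$ elements of $N$ have a child in $Z$.

Now condition on $G_m$ and $\cT$, and assume that this last property and
the bound on $D$ hold. Fix $u$ and $F$ as in the statement, with
$d_m(u')\ge n^{4\eps/5}$. At least $n^{4\eps/5}/20-2$ neighbors $y$ of $u'$
in $G_m$ have a child $x_y\in Z$ and differ from $w'$ for all
$w\in F\cup\{u\}$. Let $E_y$ be the event that $x_y$ is adjacent to $u$ but
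to no vertex of $F$. It depends only on the pairs between the family of
$y$ and the families of the vertices $w'$, $w\in F\cup\{u\}$. These sets of
pairs are disjoint for different $y$, and closed under taking
predecessors until $G_m$ is reached. So the events $E_y$ are conditionally
independent.

The chain of predecessors from $\{x_y,u\}$ reaches the edge $\{y,u'\}$ in
at most $D+1$ steps. It contains no pair $\{x_y,w\}$ with $w\in F$, because
such a $w$ is not on the line of $u$. Decide this chain first. It consists
of edges with probability at least $p^{D+1}$, and every pair decided
afterwards is a non-edge with conditional probability at least $1-p$.
Hence $E_y$ has conditional probability at least
$p^{D+1}(1-p)^2\ge cn^{-\eps/10}$. By the Chernoff bound, it is very likely
that at least $n^{\eps/2}$ of the events $E_y$ occur. \qed

\medskip
\textbf{Proof of Theorem \ref{rigid}.}
Vertices with equal profiles have equal degrees. By the Borel--Cantelli
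lemma it is enough to show, uniformly in $u<v\le n$, that
\begin{equation}\label{goal}
P\bigl(d_n(u)\ge n^\eps,\ u\text{ and }v\text{ have the same profile in }
G_n\bigr)=O(n^{-4}).
\end{equation}
Let $Z_0=Z\setminus\{u,v\}$. Define the disjoint sets
\begin{align*}
U&=\{x\in Z_0: x\text{ is adjacent to $u$ but not to $v$, and }
x'\notin\{u',v'\}\},\\
V&=\{w\in Z_0: w\text{ is adjacent to neither $u$ nor $v$}\}.
\end{align*}
Since $v>u$, the vertex $v$ is not on the line of $u$. By Lemma
\ref{private} it is very likely that $d_n(u)\ge n^\eps$ implies
$|U|\ge n^{\eps/2}$. Given $\cT$, each pair meeting $(m,n]$ is a non-edge
with conditional probability at least $1-p$, whatever the earlier
decisions are. So it is also very likely that $|V|\ge(1-p)^2n/6$.

Let $\mathcal G$ be generated by $\cT$ and by the states of all pairs in
$[n]$ that are not contained in $Z_0$. Then $U$ and $V$ are
$\mathcal G$-measurable, and we may assume the two lower bounds on their
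sizes. A pair contained in $Z_0$ is not the predecessor of any pair in
$[n]$, since its elements are childless. So, given $\mathcal G$, these
pairs are independent, and each is an edge with some probability
$q\in[r/n,p]$.

Reveal all of them except the pairs between $U$ and $V$. Now the profile
of $v$ is known, because $v$ has no neighbor in $U\cup V$. The degrees of
the neighbors of $u$ outside $U$ are known as well. Consequently, the two
profiles can be equal only if the multiset $\{d_n(x):x\in U\}$ takes one
prescribed value.

Decide the remaining pairs as follows. Each is declared \emph{fair} with
probability $2r/n$, independently. A fair pair is an edge with probability
$1/2$, and any other pair with probability $(q-r/n)/(1-2r/n)\in[0,1]$. Fix
an integer $K\ge48/\eps$. The numbers of fair pairs at the vertices of $U$
are independent $\Bin(|V|,2r/n)$ variables, and each equals $K$ with
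probability at least $c$. So it is very likely that at least $n^{\eps/3}$
vertices of $U$ have exactly $K$ fair pairs. Reveal everything except the
states of the fair pairs at these vertices. Their degrees have the form
$z_x+\zeta_x$, where the $z_x$ are known integers and the $\zeta_x$ are
independent $\Bin(K,1/2)$ variables. The multiset of these degrees is still
prescribed. There are two cases.

Suppose that at least $n^{\eps/6}$ of the $z_x$ are equal, and reveal the
degrees of the other vertices. Then a multinomial vector with at least
$n^{\eps/6}$ trials and $K+1$ cells of fixed positive probabilities has to
take a prescribed value. By Stirling's formula, this has probability
$O(n^{-K\eps/12})=O(n^{-4})$.

Otherwise the $z_x$ take at least $n^{\eps/6}$ different values. Choose at
least $n^{\eps/6}/(K+1)$ vertices whose values $z_x$ pairwise differ by
more than $K$, and reveal the degrees of the others. The ranges of the
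chosen degrees are disjoint, so the multiset prescribes each chosen
$\zeta_x$. This has probability at most $\exp(-cn^{\eps/6})$.

Thus \eqref{goal} holds. \qed

\subsection*{The three phases.}

\textbf{Proof of Theorems \ref{phases} and \ref{size}.}
Let $r_c(p)$ be as in Theorem \ref{exponent}. If $p<p_c$, then $\alpha>0$,
and $P(\cD)=0$ by Lemma \ref{deep}. If $p>p_c$ and $r<r_c(p)$, then
$\alpha>0$, and $0<P(\cD)<1$ by Lemmas \ref{escape} and \ref{many}. If
$p>p_c$ and $r\ge r_c(p)$, then $P(\cD)=1$ by Lemma \ref{extinct}. It
remains to describe the graph on $\cD$ and on $\cD^c$. All statements below
hold almost surely.

Consider $\cD$, where $p>p_c$. Lemmas \ref{escape} and \ref{deep} give
$\delta_n=n^{p-eL+o(1)}$. The exponent is positive, so $G_n$ is eventually
asymmetric by Theorem \ref{rigid}.

Let $\nu_n$ be the number of components. On $\cD$ every late vertex has a
neighbor at its birth. So $\nu_n$ is eventually nonincreasing, hence
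eventually constant. Suppose that $\nu_n\ge2$ and $\delta_n\ge1$, and fix a
vertex $z$ outside a largest component. With conditional probability at
least $pr/(\nu_nn)$, the next parent lies in this component, at least one
of its edges is copied, and the new vertex is joined to $z$. In that case
$\nu_{n+1}<\nu_n$. If the final value of $\nu_n$ were at least $2$, then by
the conditional Borel--Cantelli lemma this would happen infinitely often, a
contradiction. Thus $\cR$ holds on $\cD$.

Consider $\cD^c$, where $\alpha>0$. By Lemma \ref{many},
$T_n(k)\ge n^{\alpha-o(1)}$ for every $k$. We have $I_n\ge2T_n(0)$, and the
transpositions of disjoint pairs of twins generate a group of order
$2^{T_n(k)}$. So $\cS$ holds, together with all lower bounds of Theorem
\ref{size}$(a)$.

For the upper bounds let $\lambda>\alpha$. By Theorem \ref{exponent}$(a)$
there is $\theta>0$ with $\psi(\theta)<\lambda$. By Lemma \ref{few}, for
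every $\eps>0$ the number $N_n$ of vertices of degree less than $n^\eps$ is
$O(n^{\lambda+\theta\eps})$. This bounds $I_n$ and $T_n(k)$. By Theorem
\ref{rigid}, for large $n$ only these vertices can be moved by an
automorphism, so $\log|\Aut(G_n)|\le N_n\log n$. Let $\eps\downarrow0$, and
then $\lambda\downarrow\alpha$. \qed

\medskip
\textbf{Proof of Theorem \ref{pure}.}
Lemmas \ref{deep} and \ref{private} and the estimate \eqref{seed} did not
use that $r>0$. In Lemma \ref{escape} we only needed it to reach a graph
with $Y_m(g_\theta)$ small. For $r=0$ we instead let every initial vertex
be copied $l$ times without loss of edges. This has positive probability,
and gives $n_0(l+1)$ vertices of degree at least $l+1$. So Lemma
\ref{escape} remains true.

Isolated vertices now stay isolated. By \eqref{seed} and L\'evy's
$0$--$1$ law, $\cS$ holds almost surely on $\cD^c$. The event $\cD^c$ has
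positive probability, and it has probability $1$ if $p<p_c$.

Let $p>p_c$. Then $P(\cD)>0$. On $\cD$ no vertex is ever born isolated, so
every $G_n$ is connected. Moreover, $\delta_n\ge n^\eps$ eventually, for
some fixed $\eps>0$. It remains to prove \eqref{goal} with
$\delta_n\ge n^\eps$ in place of $d_n(u)\ge n^\eps$.

Define $U$, $V$, $\mathcal G$ and $K$ as before. If $x\in U$, then neither
$u$ nor $v$ is on the line of $x$. Apply Lemma \ref{private} to $x$ and
$F=\{u,v\}$. Very likely, $\delta_n\ge n^\eps$ implies that
$|U|\ge n^{\eps/2}$ and that every $x\in U$ has at least $K$ neighbors in
$V$. As there are no mutations, every $x\in U$ then belongs to at least $K$
pairs $\{x,w\}$, $w\in V$, whose predecessors are edges. This last property
is $\mathcal G$-measurable. Given $\mathcal G$, select $K$ such pairs at
each $x\in U$, and use them in place of the fair pairs. The variables
$\zeta_x$ are now independent $\Bin(K,p)$, and the two cases at the end of
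the proof of Theorem \ref{rigid} apply without change. \qed

\begin{thebibliography}{99}

\bibitem{bes} L. Babai, P. Erd\H os and S. M. Selkow, Random graph
isomorphism, \textit{SIAM J. Comput.} \textbf{9} (1980), 628--635.

\bibitem{bm} \'A. Backhausz and T. F. M\'ori, Asymptotic properties of a
random graph with duplications, arXiv:1308.1506 (2013).

\bibitem{ba} A.-L. Barab\'asi and R. Albert, Emergence of scaling in
random networks, \textit{Science} \textbf{286} (1999), 509--512.

\bibitem{bl} A. D. Barbour and T. Y. Y. Lo, The expected degree
distribution in transient duplication divergence models, \textit{ALEA}
\textbf{19} (2022), 69--107.

\bibitem{chung} F. Chung, L. Lu, T. G. Dewey and D. J. Galas, Duplication
models for biological networks, \textit{J. Comput. Biol.} \textbf{10}
(2003), 677--687.

\bibitem{cp} T. Czajka and G. Pandurangan, Improved random graph
isomorphism, \textit{J. Discrete Algorithms} \textbf{6} (2008), 85--92.

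\bibitem{dey} P. S. Dey, N. Maitra, J. M. Manthripragada and G. Terlov,
Uniform duplication-divergence random graphs I: degrees and local limits,
arXiv:2611.00123 (2026).

\bibitem{er} P. Erd\H os and A. R\'enyi, Asymmetric graphs, \textit{Acta
Math. Acad. Sci. Hungar.} \textbf{14} (1963), 295--315.

\bibitem{fts} A. Frieze, K. Turowski and W. Szpankowski, On the
concentration of the maximum degree in the duplication-divergence models,
arXiv:2308.04336 (2023).

\bibitem{gm} N. Gantert and S. M\"uller, The critical branching Markov
chain is transient, \textit{Markov Process. Related Fields} \textbf{12}
(2006), 805--814.

\bibitem{hp} F. Hermann and P. Pfaffelhuber, Large-scale behavior of the
partial duplication random graph, \textit{ALEA} \textbf{13} (2016),
687--710.

\bibitem{jordan} J. Jordan, The connected component of the partial
duplication graph, \textit{ALEA} \textbf{15} (2018), 1431--1445.

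\bibitem{kim} J. Kim, P. L. Krapivsky, B. Kahng and S. Redner,
Infinite-order percolation and giant fluctuations in a protein interaction
network, \textit{Phys. Rev. E} \textbf{66} (2002), 055101.

\bibitem{lms} T. {\L}uczak, A. Magner and W. Szpankowski, Asymmetry and
structural information in preferential attachment graphs, \textit{Random
Structures Algorithms} \textbf{55} (2019), 696--718.

\bibitem{mac} B. D. MacArthur, R. J. S\'anchez-Garc\'{\i}a and J. W.
Anderson, Symmetry in complex networks, \textit{Discrete Appl. Math.}
\textbf{156} (2008), 3525--3531.

\bibitem{pastor} R. Pastor-Satorras, E. Smith and R. V. Sol\'e, Evolving
protein interaction networks through gene duplication, \textit{J. Theoret.
Biol.} \textbf{222} (2003), 199--210.

\bibitem{pittel} B. Pittel, Note on the heights of random recursive trees
and random $m$-ary search trees, \textit{Random Structures Algorithms}
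\textbf{5} (1994), 337--347.

\bibitem{rs} H. Robbins and D. Siegmund, A convergence theorem for non
negative almost supermartingales and some applications, in:
\textit{Optimizing Methods in Statistics}, Academic Press, 1971, 233--257.

\bibitem{sole} R. V. Sol\'e, R. Pastor-Satorras, E. Smith and T. B. Kepler,
A model of large-scale proteome evolution, \textit{Adv. Complex Syst.}
\textbf{5} (2002), 43--54.

\bibitem{sts} J. K. Sreedharan, K. Turowski and W. Szpankowski, Revisiting
parameter estimation in biological networks: influence of symmetries,
\textit{IEEE/ACM Trans. Comput. Biol. Bioinform.} \textbf{18} (2021),
836--849.

\bibitem{tms} K. Turowski, A. Magner and W. Szpankowski, Compression of
dynamic graphs generated by a duplication model, \textit{Algorithmica}
\textbf{82} (2020), 2687--2707.

\bibitem{ts} K. Turowski and W. Szpankowski, Towards degree distribution of
a duplication-divergence graph model, \textit{Electron. J. Combin.}
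\textbf{28} (2021), P1.18.

\end{thebibliography}

\end{document}
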